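# The Kutasov–Schwimmer transformation and the elliptic beta integral on all lens spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a transformation of elliptic hypergeometric sum/integrals of type $A$ that extends Spiridonov's elliptic beta integral. On the three-sphere it is the conjectured Kutasov–Schwimmer index identity, for all ranks and independent nomes. It also gives the elliptic beta integral and Rains' $A_n$ transformation on every lens space.

## 1. Introduction

### 1.1. Known results

The central theorem of Spiridonov's thesis [S2], first proved in [S1], is the elliptic beta integral
$$\frac{(p;p)_\infty(q;q)_\infty}{2}\oint_{|z|=1}\frac{\prod_{i=1}^6\Gamma(t_iz)\Gamma(t_i/z)}{\Gamma(z^2)\Gamma(z^{-2})}\frac{dz}{2\pi \mathrm iz}=\prod_{i<j}\Gamma(t_it_j),$$
where $|t_i|<1$ and $t_1\cdots t_6=pq$. The thesis also proves an $A_n$ version. To my knowledge, the strongest extensions in the directions considered here are the following.

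* **Higher rank.** Rains [R] proved a transformation between $A_n$ and $A_m$ integrals that contains both evaluations.
* **Lens spaces.** On $L(r,1)$ the beta integral is due to Kels [K] and Spiridonov [S3], and Rains' transformation to Kels and Yamazaki [KY]. On $L(r,-1)$, Çetin, Gahramanov and Sağlam [CGS] recently proved the beta integral and rank-one transformations. For general lens spaces, Sarkissian and Spiridonov [SS] proved a hyperbolic analogue.
* **Adjoint factor.** The duality of Kutasov and Schwimmer [KS] predicts transformations indexed by $k\ge1$, with $k=1$ being Rains' theorem [DO, SV]. Dolan and Osborn [DO] checked an infinite-rank limit. Huang, Ren and Wang [HRW] recently proved, in the notation below, the case $F=2$, $N=k+1$, and the case $p=q^k$. Symplectic and three-dimensional analogues are derived in [BCPS].

### 1.2. Definitions

Fix $r\ge1$ and units $\alpha,\beta\in\mathbb Z/r$. They specify the lens space obtained by letting each $r$-th root of unity $\zeta$ act on $S^3\subset\mathbb C^2$ by $(\zeta^\alpha,\zeta^\beta)$. The cases $L(r,1)$ and $L(r,-1)$ above are $\alpha=-\beta$ and $\alpha=\beta$.

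Write the group $G=\mathbb C\times\mathbb Z/r$ **multiplicatively**. An element $x=(\ell(x),m(x))$ has a logarithm $\ell(x)$, a label $m(x)$, and a modulus $|x|=e^{\operatorname{Re}\ell(x)}$. For $\operatorname{Re}\sigma,\operatorname{Re}\tau<0$ put
$$p=(\sigma,\alpha),\qquad q=(\tau,\beta),\qquad\omega=(2\pi \mathrm i,0),\qquad K=pq\omega .$$
Let $\langle x\rangle=1-e^{\ell(x)}$ if $m(x)=0$, and $\langle x\rangle=1$ otherwise. Define
$$\Gamma(x)=e^{c(x)}\prod_{i,j\ge0}\frac{\langle p^{i+1}q^{j+1}/x\rangle}{\langle p^iq^jx\rangle},\qquad \kappa=e^{-c(1)}\prod_{n\ge1}\langle p^n\rangle\langle q^n\rangle,$$
$$c(x)=\frac1r\sum_{\zeta^r=1,\ \zeta\ne1}\frac{\zeta^{m(x)}}{(1-\zeta^\alpha)(1-\zeta^\beta)}\left(\ell(x)-\pi \mathrm i+\frac{\sigma\zeta^\alpha}{1-\zeta^\alpha}+\frac{\tau\zeta^\beta}{1-\zeta^\beta}\right).$$
For $r=1$ this is the ordinary elliptic gamma function. For $\alpha=\pm\beta$ it agrees with the functions of [KY, CGS] up to relabelling and an exponential normalization.

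The symbol $\oint_\rho dz$ means the sum over $m(z)\in\mathbb Z/r$ of the integrals $\int d\ell(z)/2\pi \mathrm i$ from $\log\rho$ to $\log\rho+2\pi \mathrm i$.

Take $t,a_1,\dots,a_F,b_1,\dots,b_F,Z\in G$ with $|t|<1$. The balancing condition is
$$t^{2N}\prod_{\nu=1}^Fa_\nu b_\nu=K^F.\tag{B}$$
The labels of the parameters are fixed throughout, and the two sides of (B) are always assumed to have the same label. Set
$$\Delta(z)=\kappa^N\Gamma(t)^N\prod_{i\ne j}\frac{\Gamma(tz_i/z_j)}{\Gamma(z_i/z_j)}\prod_{i=1}^N\prod_{\nu=1}^F\Gamma(a_\nu/z_i)\Gamma(b_\nu z_i),$$
$$I_N(a,b;Z)=\frac1{N!}\oint_\rho dz_1\cdots\oint_\rho dz_{N-1}\ \Delta(z)\Big|_{z_1\cdots z_N=Z},\qquad\rho=|Z|^{1/N}.$$
This definition applies when $|a_\nu|<\rho<1/|b_\nu|$ for all $\nu$. Lemma 3 continues it analytically, in the logarithms of all parameters, to the complement of a locally finite family of hyperplanes.

### 1.3. The new result

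**Theorem.** *Let $k\ge1$, $F\ge2$, and $N,N'\ge1$ with $N+N'=kF$. Assume (B) and $t^{k+1}=K$. Put*
$$a'_\nu=t/a_\nu,\qquad b'_\nu=t/b_\nu,\qquad Z'=Z\,t^{kN'-Fk(k-1)/2}(a_1\cdots a_F)^{-k}.$$
*Then, as analytic functions of the parameters,*
$$\boxed{\,I_N(a,b;Z)=\prod_{j=0}^{k-1}\prod_{\mu,\nu=1}^F\Gamma(t^ja_\mu b_\nu)\cdot I_{N'}(a',b';Z').\,}$$

The primed parameters satisfy (B) with $N'$ in place of $N$. A solution $t$ exists exactly when $\gcd(k+1,r)$ divides $\alpha+\beta$. This is automatic if $r=1$, if $\alpha=-\beta$, or if $k=1$.

Three special cases go beyond the results in §1.1.

1. For $r=1$ the theorem proves the Kutasov–Schwimmer identity for every $k$, every $F\ge2$ and all ranks, with independent $p,q$.
2. For $N'=1$ no integral remains on the right. This evaluates a beta integral on $A_{kF-2}$ for every $k$. The case $k=r=1$ is the type I $A_n$ integral of [S2].
3. For $k=1$ the factors of $\Delta$ involving $t$ cancel, and we obtain Rains' transformation on every lens space. With $F=3$, $N=2$ and $Z=1$ it reads
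$$\frac\kappa2\oint_1dz\,\frac{\prod_{i=1}^6\Gamma(t_iz)\Gamma(t_i/z)}{\Gamma(z^2)\Gamma(z^{-2})}=\prod_{i<j}\Gamma(t_it_j),\qquad |t_i|<1,\quad\prod_{i=1}^6t_i=K.$$

**Method and credit.** We expand Fourier coefficients of both sides in residues, and compare the expansions using an identity between finite sums. Several ideas come from earlier work.

* Factorization of four-dimensional indices into vortex sums appears in [Y1, P].
* Three-dimensional vortex dualities are explained by wall-crossing in [HYY].
* Section 5 uses the absence of wall-crossing for elliptic Jeffrey–Kirwan residues [BEHT; Y2, §3.4] and Nekrasov's Young-diagram residues [N]. Its finite identity is related to those of [KN, LSW], and I do not claim it as new.
* The contour shifting is of the kind used in [St].

All facts needed from these methods are proved below.

## 2. Algebra of the integrand

Modulo $\omega$, the poles of $\Gamma$ are at $p^{-i}q^{-j}$ and its zeros are at $p^{i+1}q^{j+1}$, for $i,j\ge0$. They are simple when $|p|,|q|$ are multiplicatively independent. Other points are called *regular*. The product formula shows that $1/(\Gamma(x)\Gamma(1/x))$ has no poles.

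Define the real numbers
$$g(m)=\frac1r\sum_{\zeta^r=1,\ \zeta\ne1}\frac{\zeta^m}{(1-\zeta^\alpha)(1-\zeta^\beta)}.$$

**Lemma 1.** *We have $\Gamma(x)\Gamma(K/x)=1$, and $\Gamma(x)=1$ if $x^2=K$. Moreover,*
$$\frac{\Gamma(x)\Gamma(pqx)}{\Gamma(px)\Gamma(qx)}=e^{-(\ell(x)-\pi \mathrm i)/r},\qquad\Gamma(\omega x)=e^{2\pi \mathrm ig(m(x))}\Gamma(x).$$

*Proof.* The number $c(x)$ is the derivative at $s=0$ of
$$\frac1r\sum_{\zeta\neq1}\frac{\zeta^{m(x)}e^{s(\ell(x)-\pi \mathrm i)}}{(1-\zeta^\alpha e^{s\sigma})(1-\zeta^\beta e^{s\tau})}.$$
Replacing $x$ by $K/x$ has the same effect as $(\zeta,s)\mapsto(\zeta^{-1},-s)$, so $c(K/x)=-c(x)$. The same replacement exchanges the numerator and denominator of the infinite product. This proves the first sentence.

Let $\chi$ be $1$ if $m(x)=0$ and $0$ otherwise. The expression above gives
$$c(x)+c(pqx)-c(px)-c(qx)=(\chi-1/r)(\ell(x)-\pi \mathrm i).$$
The corresponding ratio of infinite products is $\langle1/x\rangle/\langle x\rangle=e^{-\chi(\ell(x)-\pi \mathrm i)}$. This proves the first displayed formula. The second is immediate. ∎

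For $X=\sum n_xx$ in the group ring $\mathbb Z[G]$, put
$$X^*=\sum n_xx^{-1},\quad\operatorname{rk}X=\sum n_x,\quad\det X=\prod x^{n_x},\quad g[X]=\sum n_xg(m(x)).$$
Let $\Gamma^\flat(x)$ be the leading Laurent coefficient at $s=0$ of $\Gamma(\ell(x)+s,m(x))$. Define
$$\Gamma[X]=\prod\Gamma^\flat(x)^{n_x}\in\mathbb C^*.$$
Then $\Gamma^\flat(1)=-1/\kappa$, and Lemma 1 gives
$$\Gamma[(1-p)(1-q)X]=e^{-(\ell(\det X)-\pi \mathrm i\operatorname{rk}X)/r},\qquad\Gamma[(\omega-1)X]=e^{2\pi \mathrm ig[X]}.\tag1$$
The reflection formula will be used only at regular points.

With $A=\sum a_\nu$ and $B=\sum b_\nu$ in $\mathbb Z[G]$, define
$$E(V)=(t-1)VV^*+AV^*+BV,\qquad W(V)=\Gamma[E(V)].$$
Generically, $\Delta(z)=(-1)^NW(z_1+\dots+z_N)$.

**Lemma 2.** *Let $\operatorname{rk}V=N$ and $x\in G$.*

*(a) If (B) holds, then $W(V+(1-p)(1-q)x)=W(V)$.*

*(b) We have $W(V+(\omega-1)x)=e^{-2\pi \mathrm i\xi_0}W(V)$, where $\xi_0\in\mathbb R/\mathbb Z$ depends only on $m(\det V)$ and the labels of the parameters.*

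*Proof.* Put $X_1=(t-1)V^*+B$ and $X_2=(t-1)V+A$. Both have rank $F$, and $\det X_1\det X_2=t^{2N}\prod a_\nu b_\nu$.

(a) The change in $E(V)$ is $(1-p)(1-q)$ times
$$xX_1+X_2/(pqx)+(t-1)(1-p^{-1})(1-q^{-1}).$$
This element has rank $2F$ and determinant $\omega^F$. Apply (1).

(b) By (1), the ratio is $\exp 2\pi \mathrm i(g[xX_1]-g[x^{-1}X_2])$. The definition of $g$ gives $g(\alpha+\beta-m)=g(m)$ and
$$g(m+\alpha+\beta)-g(m+\alpha)-g(m+\beta)+g(m)\equiv-1/r\pmod{\mathbb Z}.$$
Let $\gamma=-d/r$, where $d\alpha\beta\equiv1\pmod r$. Summing the last congruence over a rectangle gives
$$g(m+n)\equiv g(m)+g(n)-g(0)+\gamma mn.$$
For $m=m(x)$ it follows that
$$g[xX]\equiv g[X]+(g(m)-g(0))\operatorname{rk}X+\gamma m\cdot m(\det X),\qquad g(-m)\equiv g(m)+\gamma m(\alpha+\beta).$$
Since $m(\det X_1\det X_2)=F(\alpha+\beta)$, we obtain
$$g[xX_1]-g[x^{-1}X_2]\equiv g[X_1]-g[X_2]\equiv g[B]-g[A]-2\gamma\,m(t)\,m(\det V).\qquad∎$$

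In particular, the integrand of $I_N$ is $\omega$-periodic in each integration variable.

## 3. Ordered residues and analytic continuation

### 3.1. Ordered residues

Let $\mathbb G$ be $\bar G=G/\omega^{\mathbb Z}$ or an elliptic curve that is a quotient of $G$. We use $\ell$ as local coordinate. Let $S_{\rm in},S_{\rm out},\mathcal M\subset\mathbb G$ be locally finite sets. Suppose that $H$ is meromorphic on $\mathbb G^n$, with poles only on the divisors
$$z_i\in S_{\rm in}\cup S_{\rm out},\qquad z_j\in\mathcal Mz_i\quad(i\ne j).$$
Let $S$ consist of the products of one element of $S_{\rm in}$ with fewer than $n$ elements of $\mathcal M$. Assume that $S$ is locally finite and disjoint from $S_{\rm out}$, and that no nonempty product of elements of $\mathcal M$ equals $1$.

For $x\in S^n$, draw an arrow $i\to j$ when $x_j\in\mathcal Mx_i$. There are no directed cycles. Let $R_x(H)$ be the integral of $H\prod d\ell(z_i)/2\pi \mathrm i$ over small circles about the $x_i$, with radii satisfying $\delta_i<\delta_j$ whenever $i\to j$. The admissible radii form a convex set, so the choice does not matter.

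Order the variables so that all arrows point forward, and integrate them in turn. Poles tying the current variable to later ones lie outside its circle. This gives three properties.

**(R1)** $R_x(H)$ is the iterated residue at $x$ in any such order.

**(R2)** $R_x(H)=0$ unless $x$ is *rooted*, meaning that every coordinate lies in $S_{\rm in}$ or has an incoming arrow.

**(R3)** Deform $H$ slightly, so that each polar divisor moves or splits into translates. The integral over the original torus varies holomorphically. It equals the sum of the iterated residues, in the same order, at the nearby points that are rooted for the deformed divisors.

For $x\in S^s$ with $s\le n$, we apply $R_x$ to the first $s$ variables.

### 3.2. Continuation

Now take $\mathbb G=\bar G$, $n=N$ and, with $i,j\ge0$,
$$S_{\rm in}=\{a_\nu p^iq^j\},\qquad S_{\rm out}=\{b_\nu^{-1}p^{-i}q^{-j}\},\qquad\mathcal M=\{tp^iq^j\}.$$
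Then $S=\{a_\nu t^lp^iq^j:0\le l<N\}$. The assumptions of §3.1 hold on the connected parameter domain $\Omega$ obtained by removing the hyperplanes $a_\mu b_\nu t^lp^iq^j\in\omega^{\mathbb Z}$. Condition (B) is not imposed here.

Choose a real representative $\xi_0$ in Lemma 2(b) for the label $m(Z)$. For $\xi\in\xi_0+\mathbb Z$ put
$$\varphi_\xi(y)=\begin{cases}e^{\xi\ell(y/Z)},&m(y)=m(Z),\\0,&\text{otherwise},\end{cases}\qquad H_\xi(z)=\Delta(z)\varphi_\xi(z_1\cdots z_N).$$
The function $H_\xi$ descends to $\bar G^N$. For generic $\rho<\min_\nu|b_\nu|^{-1}$, define
$$J_\xi=\sum_{s=0}^N\frac1{s!(N-s)!}\sum_{\substack{x\in S^s\\|x_i|>\rho}}\oint_\rho dz_{s+1}\cdots\oint_\rho dz_N\,R_x(H_\xi).\tag2$$

**Lemma 3.** *The function $J_\xi$ is independent of $\rho$ and holomorphic on $\Omega$. The series $\sum_{\xi\ge\xi_0}J_\xi$ converges for large $|Z|$, and $\sum_{\xi<\xi_0}J_\xi$ converges for small $|Z|$. Both continue analytically off a locally finite family of hyperplanes involving $Z$. Their sum continues $I_N$.*

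*Proof.* Let $\rho$ decrease. The poles at $S_{\rm out}$ and $x_i\mathcal M^{-1}$ stay outside the circles. The divisors $z_j\in\mathcal Mz_i$ miss tori with nearly equal radii, because $|t|<1$. By (R2), only points of $S$ are crossed.

At a crossing, replace each circle by a smaller one together with small circles about the crossed points. No arrow joins two new points or leads from a new point to an old one. By (R1), symmetry and the binomial theorem, the resulting terms are exactly the new terms of (2). So $J_\xi$ is independent of $\rho$, and (R3) shows that it is holomorphic.

If $|a_\nu|<|Z|^{1/N}<1/|b_\nu|$, take $\rho=|Z|^{1/N}$. Only $s=0$ remains, and Fourier inversion in $z_1\cdots z_N$ gives $I_N=\sum_\xi J_\xi$.

For large $|Z|$, summing over $\xi\ge\xi_0$ replaces $H_\xi$ in (2) by
$$H_{\xi_0}(z)\big/\big(1-e^{\ell(z_1\cdots z_N/Z)}\big).$$
Given any $Z$, choose $\rho$ so small that $|z_1\cdots z_N|<|Z|$ in all terms with $s<N$. Those terms are then holomorphic. By (R3), the terms with $s=N$ have a holomorphic sum unless $Z=x_1\cdots x_N$ in $\bar G$ for some $x\in S^N$. This continues the first series.

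The torus integral defining $J_\xi$ is invariant under $z\mapsto1/z$, $a\leftrightarrow b$, $Z\mapsto1/Z$, $\xi\mapsto-\xi$. So is its continuation, and this handles the second series. ∎

For $F\ge2$, none of the removed hyperplanes contains the locus in the theorem.

## 4. The residue expansion

Let $\eta$ range over $1$, $a_\mu/a_\nu$ with $\mu\ne\nu$, and $a_\mu b_\nu$.

Call the parameters *Diophantine* if they satisfy the hypotheses of the theorem and, for some $C$,
$$\big|\log|\eta\,t^lp^iq^j|\big|\ge(2+|l|+|i|+|j|)^{-C}\qquad(l,i,j\in\mathbb Z),\tag D$$
except when $\eta=1$ and $(l,i,j)\in\mathbb Z(k+1,-1,-1)$. Since $F\ge2$, the Borel–Cantelli lemma shows that almost all parameters in the theorem are Diophantine. The primed parameters are then Diophantine too.

Call the parameters *free* if (B) holds, $|p|,|q|,|t|$ are multiplicatively independent, and no $|\eta|$ with $\eta\ne1$ lies in the group they generate. Starting from Diophantine parameters, the deformation
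$$\ell(t)\mapsto\ell(t)+\varepsilon,\qquad\ell(b_1)\mapsto\ell(b_1)-2N\varepsilon\tag3$$
gives free parameters for all but countably many small real $\varepsilon$.

**Proposition 4.** *For Diophantine parameters,*
$$J_\xi=\frac1{N!}\sum_{x\in S^N}R_x(H_\xi),$$
*and the sum converges absolutely.*

*Proof.* Put $s_1=-\log|p|$, $s_2=-\log|q|$ and $s_0=(s_1+s_2)/2$, and let $L\to\infty$. Suppose $y=\log|x|=O(L)$, and that $x$ has distance at least $L^{-O(1)}$ from the zeros and poles of $\Gamma$. We claim that
$$\log|\Gamma(x)|=-\frac{(y+s_0)^3}{6rs_1s_2}+O(L\log L).\tag4$$

We have $\operatorname{Re}c(x)=O(L)$. In each factor $1-w$ of the product, replace $\log|1-w|$ by $\max(\log|w|,0)$. The $O(L)$ factors with $|\log|w||<1$ cause errors $O(\log L)$ each, and the others cause a total error $O(L)$. The denominator therefore contributes
$$-\frac1r\sum_{\zeta^r=1}\zeta^{m(x)}\sum_{i,j\ge0}\zeta^{\alpha i+\beta j}(y-is_1-js_2)_+.$$
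For $v\ge0$,
$$\sum_{i\ge0}\zeta^{\alpha i}(v-is_1)_+=\begin{cases}v^2/(2s_1)+v/2+O(1),&\zeta=1,\\v/(1-\zeta^\alpha)+O(1),&\zeta\ne1.\end{cases}$$
Summing over $j$ gives $(y+s_0)_+^3/(6s_1s_2)+O(L)$ for $\zeta=1$. It gives $O(L)$ otherwise, since $\zeta^\beta\ne1$. The numerator is treated in the same way with $-2s_0-y$ in place of $y$. This proves (4).

In (2), choose $\log\rho\in[-L-1,-L]$ at distance at least $L^{-3}$ from the logarithms of the moduli of the $O(L^2)$ points
$$a_\nu t^lp^iq^j,\qquad b_\nu^{-1}p^iq^j\qquad(-1\le l\le N,\ \ |i|,|j|\le C_1L).$$
Here $C_1$ is a large constant. Choose distinct radii $\delta_i$ from $\{L^{-C_2},\dots,NL^{-C_2}\}$, with $C_2$ large.

By (D), these radii are admissible, and (4) applies to all gamma factors except those linking two variables on the circles $|z|=\rho$. The excepted factors are bounded above. Put $y_i=\log|z_i|$ and $u=\log|t|<0$. The cubes in (4), summed with signs over the factors of $\Delta$, give
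$$6u\Big(N\sum y_i^2-\big(\textstyle\sum y_i\big)^2\Big)+3\Big(\sum_\nu\log|a_\nu b_\nu|+2Fs_0\Big)\sum y_i^2+O(L).$$
By (B), the terms in $\sum y_i^2$ cancel. Hence
$$\log|H_\xi|\le\frac{u}{rs_1s_2}\Big(\sum y_i\Big)^2+O(L\log L).$$
All $y_i$ are bounded above. If $s<N$, one of them is at most $-L$, so $|H_\xi|\le e^{-c_0L^2}$ for some $c_0>0$. There are polynomially many terms, so the part of (2) with $s<N$ tends to $0$.

The same estimate bounds $R_x(H_\xi)$ for $x\in S^N$ when $L=\max_i\log|x_i|^{-1}$ is large. This proves absolute convergence. ∎

A *chain configuration* is an element
$$V=\sum_{\nu=1}^F\sum_{l=0}^{N_\nu-1}a_\nu t^lp^{i_{\nu,l}}q^{j_{\nu,l}},\qquad\sum_\nu N_\nu=N,$$
whose exponents $i_{\nu,l},j_{\nu,l}$ are nonnegative and weakly increasing in $l$. Call it *short* if every $N_\nu\le k$.

**Proposition 5.** *For Diophantine parameters and each $y\in\bar G$,*
$$\frac1{N!}\sum_{\substack{x\in S^N\\x_1\cdots x_N=y}}R_x(H_\xi)=\sum_{\substack{V\ \mathrm{short}\\\det V=y\ \mathrm{in}\ \bar G}}W(V)\varphi_\xi(\det V).\tag5$$
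*Both sums are finite.*

*Proof.* We first prove (5) for free parameters, with all chain configurations on the right. Each point of $S$ is then uniquely of the form $a_\nu t^lp^iq^j$. Call $l$ its *level* and $(l,\nu)$ its *type*. Arrows raise the level by one, so we may take residues in order of level.

**Distinct types.** If a rooted $x$ has distinct types, then $V=\sum x_i$ is a chain configuration. Exactly $N$ gamma factors of $\Delta$ are not regular at $x$. They have simple poles, one of the form $\Gamma(w/z_i)$ for each variable. Each contributes $-\Gamma^\flat$ to the residue. Since $\kappa=-1/\Gamma^\flat(1)$, we get
$$R_x(H_\xi)=W(V)\varphi_\xi(\det V).$$
Each $V$ arises from $N!$ points $x$.

**Repeated types cancel.** Choose the lexicographically least repeated type $(l,\nu)$, and the first two indices $u,v$ of that type. Let $\tilde x$ be obtained by exchanging the $q$-exponents of $x_u$ and $x_v$. This involution preserves types and the product of the coordinates. We show that $R_{\tilde x}=-R_x$.

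Take the residues of levels below $l$. Either they vanish for both points, or the coordinates involved form chains. Next take the residues in $z_u$ and $z_v$, keeping all remaining variables generic.

Poles of type $(l,\nu)$ can now come only from a single factor $\Gamma(w/z)$. Here $w=a_\nu$ if $l=0$. Otherwise $w$ is $t$ times the coordinate of type $(l-1,\nu)$, if there is one. These poles are simple and form the quadrant $wp^{\mathbb N}q^{\mathbb N}$. Both $x_u,x_v$ lie in this quadrant if and only if both $\tilde x_u,\tilde x_v$ do. If they do not, both residues vanish.

Otherwise write $x_u/x_v=p^iq^j$, so that $\tilde x_u/\tilde x_v=p^iq^{-j}$. At $z=p^iq^j$,
$$\frac1{\Gamma(z)\Gamma(1/z)}=-\frac{\operatorname{sgn}(ij)}{\Gamma^\flat(z)\Gamma^\flat(1/z)}.$$
Indeed, for $ij<0$ both arguments are regular. For $ij=0$ the denominator has a pole and no zero. For $ij>0$ a zero meets a pole, and their local coordinates are opposite.

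Up to a sign common to $x$ and $\tilde x$, the residue taken so far is therefore $\operatorname{sgn}(ij)W(V)\varphi_\xi(\det V)$, where $V$ is the sum of all $N$ variables. The exchange changes $V$ by an element of the form
$$a_\nu t^l(p^{i_u}-p^{i_v})(q^{j_v}-q^{j_u}).$$
This is divisible by $(1-p)(1-q)$. So $\det V$ is unchanged, and $W(V)$ is unchanged by Lemma 2(a). The two functions of the remaining variables are thus negatives of each other, which proves $R_{\tilde x}=-R_x$.

**Specialization.** Let $\varepsilon\to0$ in (3). By (R3), the left side of (5) is the limit of the finite sum of $W(V)\varphi_\xi(\det V)$ over chain configurations with $\det V\to y$.

By (D), a gamma factor can acquire a new zero or pole only if its argument is $t^lp^iq^j$ with $l$ a nonzero multiple of $k+1$. No such argument occurs for short $V$, so $W(V)$ is continuous for these.

In general, the factors $1/(\Gamma(z)\Gamma(1/z))$ stay bounded. For a positive multiple $d$ of $k+1$, the $\nu$-th chain has

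* $(N_\nu+1-d)_+$ factors $\Gamma(tz_i/z_j)$ with $t$-exponent $d$, each acquiring a simple zero;
* $(N_\nu-d)_+$ factors $\Gamma(tz_i/z_j)$ or $\Gamma(a_\nu/z_j)$ with $t$-exponent $-d$, each acquiring a simple pole.

Hence $W(V)\to0$ if some $N_\nu>k$. ∎

## 5. A finite identity

Fix integers $0\le N_\nu\le k$ with sum $N$, and put
$$V_0=\sum_\nu\sum_{l=0}^{N_\nu-1}a_\nu t^l,\qquad q_1=t^{-1},\quad q_2=q,\quad q_{12}=q_1q_2,$$
$$u_\nu=a_\nu t^{N_\nu-1},\qquad v_\nu=u_\nu/q_{12}.$$
A Young diagram is a finite order ideal in $\mathbb N^2$, where $\mathbb N=\{0,1,\dots\}$. To a tuple $\lambda=(\lambda^1,\dots,\lambda^F)$ of Young diagrams attach
$$X^+_\lambda=\sum_\nu\sum_{(i,j)\in\lambda^\nu}u_\nu q_1^iq_2^j,\qquad X^-_\lambda=\sum_\nu\sum_{(i,j)\in\lambda^\nu}v_\nu q_1^{-i}q_2^{-j}.$$
Let $\mathcal X_n^+(q)$ consist of the $X^+_\lambda$ with $n$ boxes such that $i<N_\nu$ throughout $\lambda^\nu$. Let $\mathcal X_n^-(q)$ consist of the $X^-_\lambda$ with $n$ boxes such that $i<k-N_\nu$ throughout $\lambda^\nu$.

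**Proposition 6.** *For Diophantine parameters and $n\ge0$,*
$$\sum_{X\in\mathcal X_n^+(q)}W(V_0+(q-1)X)=\sum_{X\in\mathcal X_n^-(q)}W(V_0+(q-1)X).$$
*The same holds with $p$ and $q$ exchanged.*

*Proof.* In Steps 1–3 we use free parameters obtained from (3).

**Step 1: an elliptic function.** The function $\theta(x)=\Gamma(qx)/\Gamma(x)$ is holomorphic, with simple zeros exactly on $p^{\mathbb Z}\omega^{\mathbb Z}$. Since $\alpha$ is a unit, $\mathbb E=G/p^{\mathbb Z}\omega^{\mathbb Z}$ is an elliptic curve. Write $\theta[X]=\Gamma[(q-1)X]$ and set
$$D_0=\sum_\nu u_\nu,\qquad\Lambda=(1-q_1^{-1})(1-q_2^{-1}),\qquad h(w)=\prod_\nu\theta(tw/a_\nu)\theta(b_\nu w).$$
We have $(t-1)V_0+A=tD_0$ and $(t-1)V_0^*=tA^*-D_0^*$. Therefore
$$E(V_0+(q-1)X)-E(V_0)=(q-1)\big(X(tA^*+B)+\Lambda XX^*-XD_0^*-X^*D_0/q_{12}\big).$$
For $X=w_1+\dots+w_n$, define
$$\operatorname{wt}(X)=\theta\big[\Lambda XX^*-XD_0^*-X^*D_0/q_{12}\big]\prod_ih(w_i).$$
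Thus
$$\operatorname{wt}(X)=W(V_0+(q-1)X)/W(V_0)\quad\text{whenever all }h(w_i)\ne0.\tag6$$
For generic $w$, this weight is the meromorphic function
$$H(w)=\prod_if(w_i)\prod_{i<j}\psi(w_i/w_j),$$
where
$$f(w)=\frac{\theta[\Lambda]\,h(w)}{\prod_\nu\theta(w/u_\nu)\theta(v_\nu/w)},\qquad\psi(w)=\theta[\Lambda(w+w^{-1})].$$
By (6) and Lemma 2(a), $H$ is invariant under $w_i\mapsto pw_i$. The substitution $w_i\mapsto\omega w_i$ adds $(\omega-1)(qw_i-w_i)$ to the argument of $W$, so $H$ is invariant under it by Lemma 2(b).

Taking $n=1,2$ shows that $f$ and $\psi$ are functions on $\mathbb E$. Their poles are at most simple. Those of $f$ are at $u_\nu,v_\nu$, and those of $\psi$ are at $q_1^{\pm1},q_2^{\pm1}$.

**Step 2: its ordered residues.** Apply §3.1 on $\mathbb E$ with
$$S_{\rm in}=\{u_\nu\},\qquad S_{\rm out}=\{v_\nu\},\qquad\mathcal M=\{q_1,q_2\},$$
and let $\mathcal R^+=\sum_xR_x(H)$. Define $\mathcal R^-$ in the same way, exchanging $u$ with $v$ and inverting $\mathcal M$. We claim that
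$$\mathcal R^\pm=(\pm1)^nn!\sum_{|\lambda|=n}\operatorname{wt}(X_\lambda^\pm).\tag7$$

For $\mathcal R^+$, take the residues at the points $u_\nu q_1^iq_2^j$ in increasing order of the height $i+j$. Suppose those already taken are the boxes of $X=X^+_\lambda$. Apart from factors involving later variables, the next variable occurs through
$$f(w)\prod_{x\in X}\psi(w/x)=\frac{\theta[\Lambda]\,h(w)}{\theta[wD^*]\,\theta[D/(q_{12}w)]},\tag8$$
where
$$D=D_0-(1-q_1)(1-q_2)X=\sum_{y\text{ addable}}y-q_{12}\sum_{y\text{ removable}}y.$$
The last equality follows by telescoping along the rows of each diagram.

The only possible poles of (8) are $y$ and $y/q_{12}$, with $y$ addable. An addable box has height $0$ or is adjacent to a box of $X$. So $y/q_{12}$ has height smaller than that of the next point, and cannot be that point. A nonzero residue must therefore add a box $x$.

At an addable $x$, the only vanishing theta factor in (8), apart from $h$, is $\theta(w/x)$. Its residue multiplies $\operatorname{wt}(X)$ into $\operatorname{wt}(X+x)$. Conversely, ordering the boxes of any tuple by height adds an addable box at each step. This proves (7) for $\mathcal R^+$.

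For $X=X_\lambda^-$ we have
$$D/q_{12}=\sum_{y\text{ addable}}y-q_{12}^{-1}\sum_{y\text{ removable}}y.$$
The same argument applies. The vanishing factor is now $\theta(x/w)$, which gives one minus sign per box. This proves (7).

**Step 3: $\mathcal R^+=(-1)^n\mathcal R^-$.** An elliptic function with simple poles is a constant plus a linear combination of translated Weierstrass zeta functions, with coefficients summing to zero. Its poles can therefore be moved independently. Move the poles of each factor $f(w_i)$ and $\psi(w_i/w_j)$ by small, independent, generic amounts.

Represent the polar divisors by arrows on the vertices $0,1,\dots,n$. Use the following local equations, translated along with the poles.

| Divisor | Arrow | Local equation |
|---|---|---|
| $w_i=u_\nu$ | $0\to i$ | $\ell(w_i/u_\nu)$ |
| $w_i=v_\nu$ | $i\to0$ | $\ell(v_\nu/w_i)$ |
| $w_j=q_sw_i$, $s=1,2$ | $i\to j$ | $\ell(w_j/(q_sw_i))$ |

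A set of arrows forming a spanning tree $\mathcal T$, when directions are ignored, determines a point of $\mathbb E^n$. By genericity no other polar divisor passes through it. Let $R(\mathcal T)$ be the value there of the deformed $H$ times the $n$ local equations.

By (R3), as the deformation tends to zero, the sum of $R(\mathcal T)$ over trees directed away from $0$ tends to $\mathcal R^+$. The sum over trees directed toward $0$ tends to $(-1)^n\mathcal R^-$. We show that these two sums are equal.

Consider a spanning forest $\mathcal F$ with two components, and let $P$ be the component not containing $0$. Its divisors meet in a copy of $\mathbb E$, parametrized by translating all variables in $P$. Multiply $H$ by the local equations of $\mathcal F$ and restrict to this curve. The residue theorem gives
$$\sum_{e\text{ entering }P}R(\mathcal F\cup e)=\sum_{e\text{ leaving }P}R(\mathcal F\cup e).\tag9$$

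For $d\in\mathbb R^n$, each tree carries a unique real flow with net inflow $d_i$ at every vertex $i\ge1$. If deleting an arrow cuts off the set $P$ from $0$, its flow is $d(P)=\sum_{i\in P}d_i$ when it enters $P$, and $-d(P)$ when it leaves. Let $\Sigma(d)$ be the sum of $R(\mathcal T)$ over trees whose flows are all positive. Our two sums are $\Sigma(1,\dots,1)$ and $\Sigma(-1,\dots,-1)$.

Join these two points by a path that crosses the hyperplanes $d(P)=0$ one at a time. At such a crossing, the only trees affected are the trees $\mathcal F\cup e$ in (9) for this $P$. On the hyperplane, the flow on $e$ vanishes, while the flows on $\mathcal F$ are nonzero and independent of $e$.

Thus each $\mathcal F$ either contributes nothing, or contributes one side of (9) before the crossing and the other side after it. So $\Sigma$ is constant. With (7), this gives
$$\sum_{|\lambda|=n}\operatorname{wt}(X^+_\lambda)=\sum_{|\lambda|=n}\operatorname{wt}(X^-_\lambda).\tag{10}$$

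**Step 4: specialization.** Let $\varepsilon\to0$. In $\mathbb E$ we then have $q=t^{k+1}$, and $t$ has infinite order by (D).

Each weight is, up to sign, a product of residues of (8). Set aside the factors $h$ and the regularized theta values at $1$. By the relative positions of the addable and removable boxes of a diagram, every other theta argument is of one of three kinds:

* it contains $a_\mu/a_\nu$ with $\mu\ne\nu$;
* it equals $q_{12}^{\pm1}$;
* it equals $q_1^iq_2^j$ with $ij\le0$ and $(i,j)\ne(0,0)$.

None of these becomes trivial in $\mathbb E$. For the first kind this follows from (D). For the others, $q_{12}=t^k$ and $q_1^iq_2^j=t^{(k+1)j-i}$. Hence the weights are continuous, and (10) holds at $\varepsilon=0$.

At a box $x$ in position $(i,j)$ of $\lambda^\nu$, the only factor of $h(x)$ that can vanish is $\theta(tx/a_\nu)$. In $\mathbb E$,
$$tx/a_\nu=\begin{cases}t^{N_\nu-i+(k+1)j}&\text{for }X^+_\lambda,\\t^{N_\nu+i-k-(k+1)j}&\text{for }X^-_\lambda.\end{cases}$$
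In the first case $h$ vanishes at $(N_\nu,0)$ and is nonzero for $i<N_\nu$. In the second it vanishes at $(k-N_\nu,0)$ and is nonzero for $i<k-N_\nu$.

The surviving terms of (10) are therefore exactly those in $\mathcal X_n^\pm(q)$, and (6) finishes the proof. All definitions are symmetric in $p$ and $q$, which gives the last assertion. ∎

## 6. Proof of the theorem

By continuity it suffices to treat Diophantine parameters. Primes will denote objects built from $N',a',b',Z'$. Put
$$T=1+t+\dots+t^{k-1},\qquad M=\Gamma[ABT].$$
Then $M$ is the product of gamma functions in the theorem.

**Matching the weights.** For $U$ of rank $N'$, let
$$V=AT-t^kU^*.$$
Then $\operatorname{rk}V=N$ and $\det V/Z=\det U/Z'$. Expanding with $(t-1)T=t^k-1$ gives
$$E(V)-E'(U)-ABT=AA^*(t+\dots+t^k)-(AU+KA^*U^*)-(tB^*U+t^kBU^*).$$
Each of the three groups on the right is invariant under $x\mapsto K/x$.

Suppose $U$ is a sum of generic elements, or a short chain configuration for $a'$. In the latter case its terms are $t^lp^iq^j/a_\nu$ with $1\le l\le k$. In both cases (D) shows that all terms on the right are regular. Lemma 1 then gives
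$$W(AT-t^kU^*)=M\,W'(U).\tag{11}$$

Replacing a term $z$ of $U$ by $\omega z$ adds $(\omega-1)t^k/(\omega z)$ to $V$. By Lemma 2(b) and (11), we may use the same $\xi_0$ on both sides. Moreover, $\varphi_\xi(\det V)=\varphi'_\xi(\det U)$.

**Matching the sums.** Fix $(N_\nu)$ and $V_0$ as in §5. Modulo $(1-p)(1-q)$,
$$p^iq^j\equiv1+(q-1)\sum_{s=0}^{j-1}q^s+(p-1)\sum_{s=0}^{i-1}p^s,$$
$$1-p^{-i}q^{-j}\equiv(q-1)\sum_{s=1}^{j}q^{-s}+(p-1)\sum_{s=1}^{i}p^{-s}.$$
The first congruence identifies the short configurations $V$ of lengths $N_\nu$ with the pairs
$$(X,Y)\in\bigcup_{n,n'}\mathcal X_n^+(q)\times\mathcal X_{n'}^+(p).$$
The second identifies the short primed configurations $U$ of lengths $k-N_\nu$ with the pairs
$$(X,Y)\in\bigcup_{n,n'}\mathcal X_n^-(q)\times\mathcal X_{n'}^-(p).$$
In the second case put $V=AT-t^kU^*$. In both cases,
$$V\equiv V_0+(q-1)X+(p-1)Y,\qquad\det V=q^np^{n'}\det V_0.$$

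The part of $E(V_0+(q-1)X+(p-1)Y)$ that is bilinear in $X$ and $Y$ is
$$(1-p)(1-q)(1-t)\big(XY^*/p+X^*Y/q\big).$$
Lemma 2(a) and (1) therefore give
$$W(V)=e^{2nn'\ell(t)/r}\,\frac{W(V_0+(q-1)X)\,W(V_0+(p-1)Y)}{W(V_0)}.$$

For fixed $(N_\nu),n,n'$, the sum of $W(V)\varphi_\xi(\det V)$ thus factors into a sum over $X$ and a sum over $Y$. By Proposition 6, it has the same value for the $+$ pairs and the $-$ pairs.

By (11) and Proposition 5, the sum (5) at $y$ equals $M$ times its primed version at $yZ'/Z$. Summing over $y$, which Proposition 4 permits, gives
$$J_\xi=M\,J'_\xi\qquad\text{for all }\xi\in\xi_0+\mathbb Z.$$
The two series of Lemma 3 therefore equal $M$ times their primed versions, and so do their continuations. Adding them gives $I_N(a,b;Z)=M\,I_{N'}(a',b';Z')$. ∎

## References

[BCPS] S. Benvenuti, R. Comi, S. Pasquetti, M. Sacchi, *Deconfinements, Kutasov–Schwimmer dualities and $D_p[SU(N)]$ theories*, arXiv:2407.11134.

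[BEHT] F. Benini, R. Eager, K. Hori, Y. Tachikawa, *Elliptic genera of 2d $\mathcal N=2$ gauge theories*, Comm. Math. Phys. 333 (2015).

[CGS] Ş. Çetin, I. Gahramanov, D. Sağlam, *An elliptic beta integral on $L(r,-1)\times S^1$ and its applications*, arXiv:2612.10671.

[DO] F. A. Dolan, H. Osborn, *Applications of the superconformal index for protected operators and $q$-hypergeometric identities to $\mathcal N=1$ dual theories*, Nucl. Phys. B 818 (2009).

[HRW] M. Huang, G. Ren, X. Wang, *Superconformal index identities for dual gauge theories*, arXiv:2611.34487.

[HYY] C. Hwang, P. Yi, Y. Yoshida, *Fundamental vortices, wall-crossing, and particle-vortex duality*, JHEP (2017).

[K] A. P. Kels, *New solutions of the star-triangle relation with discrete and continuous spin variables*, J. Phys. A 48 (2015).

[KN] Y. Kajihara, M. Noumi, *Multiple elliptic hypergeometric series*, Indag. Math. 14 (2003).

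[KS] D. Kutasov, A. Schwimmer, *On duality in supersymmetric Yang–Mills theory*, Phys. Lett. B 354 (1995).

[KY] A. P. Kels, M. Yamazaki, *Elliptic hypergeometric sum/integral transformations and supersymmetric lens index*, SIGMA 14 (2018), 013.

[LSW] R. Langer, M. J. Schlosser, S. O. Warnaar, *Theta functions, elliptic hypergeometric series, and Kawanaka's Macdonald polynomial conjecture*, SIGMA 5 (2009), 055.

[N] N. A. Nekrasov, *Seiberg–Witten prepotential from instanton counting*, Adv. Theor. Math. Phys. 7 (2003).

[P] W. Peelaers, *Higgs branch localization of $\mathcal N=1$ theories on $S^3\times S^1$*, JHEP (2014).

[R] E. M. Rains, *Transformations of elliptic hypergeometric integrals*, Ann. of Math. 171 (2010).

[S1] V. P. Spiridonov, *On the elliptic beta function*, Russian Math. Surveys 56 (2001).

[S2] V. P. Spiridonov, *Elliptic hypergeometric functions*, Habilitation thesis, Dubna, 2004 (arXiv, 2016).

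[S3] V. P. Spiridonov, *Rarefied elliptic hypergeometric functions*, arXiv:1609.00715.

[SS] G. Sarkissian, V. P. Spiridonov, *General modular quantum dilogarithm and beta integrals*, arXiv:1910.11747.

[St] J. V. Stokman, *On $BC$ type basic hypergeometric orthogonal polynomials*, Trans. Amer. Math. Soc. 352 (2000).

[SV] V. P. Spiridonov, G. S. Vartanov, *Elliptic hypergeometry of supersymmetric dualities*, Comm. Math. Phys. 304 (2011).

[Y1] Y. Yoshida, *Factorization of 4d $\mathcal N=1$ superconformal index*, arXiv:1403.0891.

[Y2] Y. Yoshida, *Euler transformation for multiple $q$-hypergeometric series from wall-crossing formula of $K$-theoretic vortex partition function*, arXiv:2401.17198.
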